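\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Higher order operator differentiability]{A criterion for higher order
operator differentiability, sharp up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $f\in C^n(\mathbb R)$. We define a number $\mathcal K_n(f,\varepsilon)$
by counting nested patterns of intervals on which polynomial approximation of $f$ fails
at level $\varepsilon$. If $A\mapsto f(A)$ is $n$ times differentiable in the operator norm, then
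$\mathcal K_n(f,\varepsilon)=O(\varepsilon^{-1}|\log\varepsilon|^{2})$. Conversely, this map is of class $C^n$ if
$\mathcal K_n(f,\varepsilon)=O(\varepsilon^{-1}|\log\varepsilon|^{-\gamma})$, where $\gamma$ depends only on $n$.
When $f^{(n)}$ is monotone, its critical modulus of continuity turns out to be
$(\log\log\frac1t)^{-n}$. In particular, a primitive of an $n-1$ times operator
differentiable function need not be $n$ times operator differentiable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a separable infinite dimensional Hilbert space. A continuous function
$f$ on $\R$ defines a map $\Phi_f\colon A\mapsto f(A)$ from the bounded self-adjoint
operators on $\mathcal H$ into $B(\mathcal H)$. We call $f$ \emph{$n$ times operator
differentiable} if $\Phi_f$ is $n$ times Fr\'echet differentiable in the operator norm.
The Schatten classes are denoted by $\mathcal S^p$.

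In 1956, Yu.~L. Daletskii and S.~G. Krein \cite{DK} computed the $n$-th derivative of
$\Phi_f$ for $f\in C^{2n}$. Their formula became the starting point of the theory of
multiple operator integrals (see \cite{St,Pe2,ACDS}). H.~Widom \cite{Wid} asked which
differentiable functions remain differentiable when applied to operators. For $n=1$,
V.~Peller \cite{Pe1} showed that membership in the Besov class $B^1_{\infty1}$ is sufficient
and that local membership in $B^1_{11}$ is necessary. Both conditions have been refined, see
\cite{ABF} and the survey \cite{AP2}.

For $n\ge2$, the standard sufficient condition is $f\in B^n_{\infty1}$, again due to Peller
\cite{Pe2}. In the other direction, differentiating $n-1$ times along the identity operator
shows that $f^{(n-1)}$ must be operator differentiable. We know of no necessary condition in
the literature that goes beyond this first order one.

The corresponding question in $\mathcal S^p$, $1<p<\infty$, is well understood, and there
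ordinary smoothness suffices \cite{PSS,LS,LM,CCGP}. The endpoints are different. C.~Coine,
C.~Le Merdy, D.~Potapov, F.~Sukochev and A.~Tomskova \cite{CLPST} constructed a $C^2$-function
whose second order Taylor remainder is not in $\mathcal S^1$ for some perturbation in
$\mathcal S^2$. Their main tool reduces a bilinear Schur multiplier
$\mathcal S^2\times\mathcal S^2\to\mathcal S^1$ to its linear slices. In the operator norm
such a reduction fails even for divided differences (see Remark \ref{rem}), and the following
problem is genuinely multilinear.

\begin{problem*}
Let $n\ge2$ and $f\in C^n(\R)$. Decide from the behaviour of $f$ as a function of a real
variable whether $f$ is $n$ times operator differentiable.
\end{problem*}

We solve this problem up to logarithmic factors, for all $n\ge 2$ and all $f\in C^n$.
Fix a bounded interval. Call a pair of nested subintervals an active ring if no single
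polynomial approximates $f$ with normalized error $\e$ at all the scales between them. A comb
consists of $b$ intervals, its teeth, with $\ell$ nested active rings between consecutive
teeth. Each tooth may contain another such comb, and so on. If $h$ is the largest possible
number of generations, consider
$$
\sup_{b,\ell}\ h\,(\log b)^2(\log 2\ell)^{n-2}.
$$
We let $\mathcal K_n(f,\e)$ be this number plus the analogous number of order two for
$f^{(n-2)}$; see Definition \ref{def_K}. Our main result, Theorem \ref{main}, states that
$$
\mathcal K_n(f,\e)=O\Bigl(\frac1{\e|\log\e|^{\gamma}}\Bigr)
\ \Longrightarrow\
\begin{array}{c}f\text{ is $n$ times}\\ \text{operator differentiable}\end{array}
\ \Longrightarrow\
\mathcal K_n(f,\e)=O\Bigl(\frac{|\log\e|^2}{\e}\Bigr),
$$
where $\gamma=\gamma(n)$ and both estimates are understood on every bounded interval.
We do not close the logarithmic gap. In particular, the theorem is not an exact
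characterization, and it does not contain the borderline cases of Peller's theorem.

Two consequences show how the answer depends on $n$. First, suppose that $f^{(n)}$ is
monotone. Then a modulus of continuity $O((\log\log\frac1t)^{-\alpha})$ for $f^{(n)}$ is
sufficient if $\alpha>n$ and necessary with $\alpha=n$ (Corollary \ref{cor_mon}). For such
functions the Besov condition requires the modulus to be $O((\log\frac1t)^{-1})$. Second,
integration need not increase operator smoothness: for every $n\ge2$ there is an $n-1$ times
operator differentiable function whose primitive is not $n$ times operator differentiable
(Corollary \ref{cor_prim}).

Several ideas come from elsewhere. Each logarithm in $\mathcal K_n$ is the norm of a triangular
truncation \cite{KP}. The iterated logarithm appears at first order in \cite{AP1}, and the
presence of two truncations in second order divided differences is visible in the constants
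studied in \cite{CR}. The factor $(\log b)^2$ is that of the Menshov--Rademacher theorem, and we
were guided by the work of Paszkiewicz \cite{Pas} and Bednorz \cite{Bed} on orthogonal series.
The number $h$ is a relative of the Littlestone dimension \cite{Lit}. Section \ref{sec_centres}
follows Talagrand's principle of building partitions from a functional with a growth
property \cite{Tal}.

Section \ref{sec_Schur} collects facts on multilinear Schur multipliers. Section \ref{sec_fun}
relates them to the problem and defines $\mathcal K_n$. The necessary condition is proved in
Section \ref{sec_FD}, and the sufficient one in Sections \ref{sec_centres} and \ref{sec_upper}.
The main theorem and its corollaries are in Section \ref{sec_answer}.

\section{Multilinear Schur multipliers on $B(\mathcal H)$}\label{sec_Schur}

Let $X$ be a set and let $M\colon X^{n+1}\to\mathbb C$. For $0\le i\le n$, let
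$(E_i(x))_{x\in X}$ be a finitely supported family of pairwise orthogonal projections on a
Hilbert space, and put
$$
T_M(Y_1,\dots,Y_n)=\sum_{x_0,\dots,x_n}M(x_0,\dots,x_n)\,E_0(x_0)Y_1E_1(x_1)\cdots Y_nE_n(x_n).
$$
We let $\|M\|_X$ be the supremum of $\|T_M(Y_1,\dots,Y_n)\|$ over all such families and all
contractions $Y_i$ on finite dimensional spaces. We call $x_0,x_n$ the \emph{end} variables and
the others the \emph{middle} variables. The following description is due to Effros and Ruan
\cite{ER}, see also \cite{JTT}.

\begin{theorem}\label{ER}
If $X$ is finite, then $\|M\|_X$ is the infimum of $\prod_i\max_x\|a_i(x)\|$ over all
factorizations
$$
M(x_0,\dots,x_n)=a_0(x_0)a_1(x_1)\cdots a_n(x_n)
$$
into rectangular matrices, $a_0$ being a row and $a_n$ a column. Moreover
$\|T_M\|\le\|M\|_X$ on every Hilbert space.
\end{theorem}

In general $\|M\|_X$ is the supremum of the norms over finite subsets of $X$, and it is lower
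semicontinuous under pointwise convergence. If $M$ is continuous, $X$ may be replaced by a
dense subset.

We write $u\cdot v=\sum u_kv_k$ for vectors in finite dimensional $\ell^2$-spaces. The next
lemma is the logarithmic bound for triangular truncation \cite{KP}, combined with Theorem
\ref{ER} for $n=1$.

\begin{lemma}\label{stair}
Let $S,S'\subset\mathbb Z$ be finite, and suppose that the matrix
$(\one_{j\le j'})_{j\in S,j'\in S'}$ has at most $N$ distinct columns. Then
$\one_{j\le j'}=u_j\cdot\alpha_{j'}$ with $\|u_j\|\le1$ and $\|\alpha_{j'}\|\le C\log2N$.
One may take $\alpha_{j'}=0$ for the zero columns.
\end{lemma}

We will assemble multilinear factorizations from linear ones as follows.

\begin{lemma}\label{assemble}
Consider a finite sum $M=\sum_z\sum_{\tau\in\mathcal T_z}\prod_{i=0}^n\phi_{i,\tau}(x_i)$ and an
index $r$. Suppose that for $i\ne r$ and $\tau\in\mathcal T_z$ we have
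$\phi_{i,\tau}(x)=u_{i,\tau}\cdot\alpha_{i,z}(x)$ with $\|u_{i,\tau}\|\le1$. Put
$$
N_{i,z}(x)=\|\alpha_{i,z}(x)\|\quad(i\ne r),\qquad
N_{r,z}(x)=\sum_{\tau\in\mathcal T_z}|\phi_{r,\tau}(x)|.
$$
Then
$$
\|M\|_X\le\prod_{i\in\{0,n\}}\sup_x\Bigl(\sum_zN_{i,z}(x)^2\Bigr)^{1/2}
\prod_{0<i<n}\sup_{x,z}N_{i,z}(x).
$$
\end{lemma}

\begin{proof}
Fix $z$, and view vectors as columns. Take $a_i(x)=1\otimes{}^t\alpha_{i,z}(x)$ for $i<r$,
$a_i(x)=\alpha_{i,z}(x)\otimes1$ for $i>r$, and
$$
a_r(x)=\sum_{\tau\in\mathcal T_z}\phi_{r,\tau}(x)\,
(u_{0,\tau}\otimes\dots\otimes u_{r-1,\tau})\ {}^t(u_{r+1,\tau}\otimes\dots\otimes u_{n,\tau}).
$$
This factorizes the sum over $\mathcal T_z$, and $\|a_i(x)\|\le N_{i,z}(x)$. Now concatenate the
rows $a_0$ and the columns $a_n$ over $z$, and take direct sums of the other factors.
\end{proof}

\section{Schur multipliers and combs associated with a function}\label{sec_fun}

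From now on $\Omega$ is a bounded open interval and $D(x,r)=(x-r,x+r)$. For an interval $I$, we
let $|I|$ be its length and $\lambda I$ the concentric interval of length $\lambda|I|$.

\subsection{Divided differences}
For $f\in C^n(\R)$, the divided difference $f^{[n]}$ is a continuous symmetric function of
$n+1$ variables, equal to $f^{(n)}/n!$ on the diagonal. If $A$ has finite spectrum, then
\begin{equation}\label{deriv}
D^n\Phi_f(A)[Y_1,\dots,Y_n]=\sum_{\pi}T_{f^{[n]}}(Y_{\pi(1)},\dots,Y_{\pi(n)}),
\end{equation}
where $\pi$ runs over the permutations and each $E_i$ is the spectral measure of $A$. This holds
for $f\in C^n$ in finite dimension \cite{Hiai}, and for $f\in C^\infty$ in any dimension
\cite{DK,Pe2,ACDS}.

\begin{lemma}\label{link}
Let $n\ge1$ and $f\in C^n(\R)$.
\begin{itemize}
\item[(i)] If $f$ is $n$ times operator differentiable, then $\|f^{[n]}\|_\Omega<\infty$ for
every $\Omega$.
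\item[(ii)] Let $u_j\in C^\infty(\R)$ converge to $f$ in $C^n$ on bounded sets. If $(u_j^{[n]})$
is a Cauchy sequence for every norm $\|\cdot\|_\Omega$, then $\Phi_f$ is of class $C^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Let $A$ be diagonal, with eigenvalues of infinite multiplicity forming a dense subset $X$
of $\Omega$. The complexification of $D^n\Phi_f(A)$ is a bounded multilinear map. Given
Hermitian matrices $A_0,\dots,A_n$ with spectra in $X$, their direct sum is a direct summand of
$A$. Place $Y_i$ in the block $(i-1,i)$. Then only the identity permutation contributes to
\eqref{deriv}, and it yields $T_{f^{[n]}}(Y_1,\dots,Y_n)$ with $E_i$ the spectral measure of
$A_i$. Hence $\|f^{[n]}\|_X<\infty$.

(ii). Let $u\in C^\infty$, and let the spectrum of $A$ lie in a fixed compact subset of
$\Omega$. By \eqref{deriv} and the density of operators with finite spectrum,
$\|D^n\Phi_u(A)\|\le n!\,\|u^{[n]}\|_\Omega$. For $k<n$, we multiply $u$ by a cutoff and use
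Fourier inversion to get $\|D^k\Phi_u(A)\|\le C\|u\|_{C^n(\Omega)}$. So the maps $\Phi_{u_j}$
and their first $n$ derivatives converge uniformly on bounded sets.
\end{proof}

\begin{lemma}\label{dd}
Let $n\ge2$ and $f\in C^n(\R)$.
\begin{itemize}
\item[(i)] We have $\|(f^{(n-2)})^{[2]}\|_\Omega\le C_n\|f^{[n]}\|_\Omega$.
\item[(ii)] Suppose that $|f^{[n]}|\le1$ on $\Omega^{n+1}$. If $x\neq x'$ are in $\Omega$ and
$\mathbf w\in\Omega^n$, then
$$
|f^{[n]}(x,\mathbf w)-f^{[n]}(x',\mathbf w)|\le
\frac{2|x-x'|}{\operatorname{diam}\{x,x',w_1,\dots,w_n\}}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The function $(f^{(n-2)})^{[2]}=(\partial_x+\partial_y+\partial_z)^{n-2}f^{[2]}$ is $(n-2)!$ times
the sum of all $f^{[n]}(x,\dots,x,y,\dots,y,z,\dots,z)$ in which each letter occurs. By Theorem
\ref{ER}, identifying adjacent variables does not increase the norm. This gives (i).
For distinct nodes, the difference in (ii) equals $(x-x')f^{[n+1]}(x,x',\mathbf w)$. Compute the
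latter divided difference from its two extreme nodes, and conclude by continuity.
\end{proof}

\subsection{Rings and combs}
A \emph{ring} is a pair $(I,J)$ of nonempty open intervals with $2J\subset I\subset\Omega$.
Let $u$ be a function, let $p\ge2$ be an integer and let $\e>0$. We say that the ring is
\emph{active} for $(u,p,\e)$ if there is no polynomial $P$ of degree at most $p$ such that
\begin{equation}\label{active}
|u(y)-P(y)|\le\e\,\bigl(|J|+\dist(y,J)\bigr)^p,\qquad y\in I.
\end{equation}
An active ring remains active when $I$ is enlarged or $J$ is shrunk.

Let $\mathcal R$ be any family of rings with this stability property. We write $J\prec_\ell I$ if
there are intervals $I=I_0\supset\dots\supset I_\ell=J$ with all $(I_{i-1},I_i)\in\mathcal R$.
For integers $b\ge2$ and $\ell\ge1$, a \emph{$(b,\ell)$-comb} in an open interval
$U\subset\Omega$ consists of intervals
$$
J_b\prec_\ell I_b\subset J_{b-1}\prec_\ell I_{b-1}\subset\dots\subset J_2\prec_\ell I_2\subset U,
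$$
together with nonempty open intervals, called the \emph{teeth},
$$
T_1\subset U\setminus I_2,\qquad T_i\subset J_i\setminus I_{i+1}\quad(1<i<b),\qquad T_b\subset J_b.
$$
The \emph{height} $h_{b,\ell}(U)\in\{0,1,\dots,\infty\}$ is defined recursively:
$h_{b,\ell}(U)\ge k+1$ if and only if $U$ contains a $(b,\ell)$-comb all of whose teeth have
height at least $k$. It increases with $U$. Placing teeth inside spare rings, we see that
\begin{equation}\label{longchain}
J\prec_{b(\ell+1)}I\quad\Longrightarrow\quad h_{b,\ell}(I)\ge1.
\end{equation}
Discarding teeth, or descending $\ell$ times into the inner tooth, we also get
\begin{equation}\label{thin}
h_{b,\ell}\le h_{2,1}\le\ell\,(h_{2,\ell}+1).
\end{equation}

\begin{definition}\label{def_K}
Using the family of rings that are active for $(u,p,\e)$, put
$$
\mathcal C_p(u,\e)=\sup_{2\le b\le2\ell}\ h_{b,\ell}(\Omega)\,(\log b)^2(\log2\ell)^{p-2}.
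$$
For $n\geq 2$ and $f\in C^n(\R)$, we set
$\mathcal K_n(f,\e;\Omega)=\mathcal C_n(f,\e)+\mathcal C_2(f^{(n-2)},\e)$.
\end{definition}

\section{Finite-dimensional lower estimate}\label{sec_FD}

In this section $n\ge2$, $f\in C^n(\R)$, $\|f^{[n]}\|_\Omega<1$ and $0<\e<\frac12$. In particular
$|f^{[n]}|\le1$ on $\Omega^{n+1}$. We use the rings that are active for $(f,n,\e)$, and constants
depend only on $n$. Let $q$ be the least integer with $2^q\ge n2^{n+5}\e^{-2}$.

Call a finitely supported complex measure $\Lambda$ on $\Omega^r$ \emph{contractive} if
$$
\Bigl\|\int a_1(y_1)\cdots a_r(y_r)\,d\Lambda(\mathbf y)\Bigr\|\le\prod_i\sup\|a_i\|
$$
for all matrix valued functions $a_i$ of compatible sizes. Let $Y$ be the $N\times N$ matrix with
entries $Y_{kl}=\frac1{\pi(l-k+1/2)}$. It is a section of a Toeplitz matrix with unimodular
symbol, hence a contraction. We have
\begin{equation}\label{Hilbert}
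H_N:=\frac1N\sum_{l\ge k}Y_{kl}\ge c\log2N,\qquad\frac1N\sum_{k,l}|Y_{kl}|\le2H_N.
\end{equation}
The next lemma uses some of the variables to detect whether all the others lie in $J$.

\begin{lemma}\label{detect}
Let $1\le r\le n-1$, $N\ge1$ and $\delta_r=\frac\e2H_N^{r-1}$. If $J\prec_\ell I$ with
$\ell\ge2q(2N)^{r-1}$, then there is a contractive measure $\Lambda$ on $\Omega^r$ such that
$$
\Bigl|\int f^{[n]}(\mathbf y,\mathbf w)\,d\Lambda(\mathbf y)-\delta_r\prod_i\one_J(w_i)\Bigr|
\le2^{r-n-2}\delta_r
$$
whenever all $n+1-r$ coordinates of $\mathbf w$ lie in $J\cup(\Omega\setminus I)$.
\end{lemma}

\begin{proof}
Let $r=1$, and take a chain $I=I_0\supset\dots\supset I_{2q}=J$ of active rings. Fix $x\in J$ and
put $g(y)=f^{[n]}(y,x,\dots,x)$. Then $f(y)-g(y)(y-x)^n$ is a polynomial of degree less than $n$.
Put $y'=x+|I_{q+1}|/2\in I_q$. Since $(I_q,I_{q+1})$ is active, some $y\in I_q$ satisfies
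$$
|g(y)-g(y')|\,|y-x|^n>\e\max\{|y-x|,|I_{q+1}|\}^n.
$$
Hence $|g(y)-g(y')|>\e$ and $|y-x|\ge\e|I_{q+1}|/2$. Let $\Lambda$ be the difference of the unit
masses at $y$ and $y'$, multiplied by $\e/(2g(y)-2g(y'))$. Its total variation is at most $1$, so
it is contractive.

Suppose that all $w_i$ lie in $J$. Since $|J|\le2^{1-q}|I_{q+1}|$, Lemma \ref{dd}(ii) shows that
moving one $w_i$ to $x$ changes $f^{[n]}(y,\mathbf w)$ and $f^{[n]}(y',\mathbf w)$ by at most
$2^{3-q}/\e$. If instead some $w_i\notin I$, then $|w_i-y|\ge|I_1|/2\ge2^{q-2}|I_q|$, and so
$|f^{[n]}(y,\mathbf w)-f^{[n]}(y',\mathbf w)|\le2^{3-q}$. In both cases the error is at most
$n2^{3-q}/\e\le2^{-n-1}\delta_1$.

To pass from $r$ to $r+1$, choose $I=V_0\supset\dots\supset V_{2N}=J$ with
$V_k\prec_{2q(2N)^{r-1}}V_{k-1}$. For $1\le k\le N$, let $\Lambda_k$ be the measure associated
with the pair $(V_{2k-2},V_{2k-1})$, and let $\Lambda_k'$ be the unit mass at a point
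$v_k\in V_{2k-1}\setminus V_{2k}$. Put
$$
\Lambda=\frac1N\sum_{k,l}Y_{kl}\,\Lambda_k\otimes\Lambda'_l.
$$
It is contractive, as one sees by writing the integral as the product of a block row, $Y\otimes1$
and a block column. The point $v_l$ lies in $V_{2k-1}$ if $l\ge k$, and outside $V_{2k-2}$
otherwise. So the estimate follows from \eqref{Hilbert}.
\end{proof}

\begin{proposition}\label{lower}
If $\ell\ge2q(2N)^{n-2}$, then for every $b\ge2$,
$$
\e\,h_{b,\ell}(\Omega)\,(\log b)^2(\log2N)^{n-2}\le C.
$$
\end{proposition}

\begin{proof}
Consider a tree of $(b,\ell)$-combs with $h$ generations. Choose one point in each tooth of the
last generation, and let $\nu_T$ be the uniform probability on the chosen points lying in $T$.
For each pair $J_i\prec_\ell I_i$ of each comb, take the measure $\Lambda_i$ of Lemma
\ref{detect} with $r=n-1$, and write $\delta=\delta_{n-1}$. Only finitely many points are
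involved. On them, Theorem \ref{ER} gives a factorization of $f^{[n]}$ with all $\|a_i\|\le1$.
Put $\xi(x)=({}^ta_0(x),a_n(x))$ and $\xi(\sigma)=\int\xi\,d\sigma$. Contractivity gives
\begin{equation}\label{test}
\Bigl|\iiint f^{[n]}(x,\mathbf y,x')\,d\sigma(x)\,d\Lambda_i(\mathbf y)\,d\sigma(x')\Bigr|
\le\|\xi(\sigma)\|^2
\end{equation}
for every measure $\sigma$ on the chosen points.

Fix one comb, lying in $U$ and with teeth $T_1,\dots,T_b$. Let $p=\lceil b/4\rceil$ and
$$
\sigma_i=\sum_{k=-p}^{p-1}\frac{\nu_{T_{i+k}}}{k+1/2},\qquad p<i\le b-p+1.
$$
There are at least $b/4$ such indices. The number $H=\sigma_i(J_i)$ is at least $c\log b$. The
measure $\sigma_i$ has total variation $2H$ and is carried by $J_i\cup(\Omega\setminus I_i)$. By
Lemma \ref{detect} and \eqref{test},
$$
\|\xi(\sigma_i)\|^2\ge\delta H^2-\tfrac18\delta(2H)^2\ge c\,\delta(\log b)^2.
$$
On the other hand, the coefficients of $\sigma_i$ add up to zero, and the sums
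$\sum_{k=-p}^{p-1}e^{\mathrm ik\theta}/(k+1/2)$ are bounded uniformly in $p$ and $\theta$. By
Plancherel's theorem,
$$
\frac1b\sum_{l=1}^b\|\xi(\nu_{T_l})-\xi(\nu_U)\|^2\ge\frac cb\sum_i\|\xi(\sigma_i)\|^2
\ge c\,\delta(\log b)^2.
$$
The left-hand side is the variance of $\xi$ under $\nu_U$ minus the average of its variances under
the $\nu_{T_l}$. Summing over the generations, we find that the variance under $\nu_\Omega$ is at
least $c\,h\delta(\log b)^2$. It is also at most $2$, and the result follows from \eqref{Hilbert}.
\end{proof}

\begin{corollary}\label{cor_lower}
If $\ell\ge(2^{n-1}q)^2$, then
\begin{equation}\label{noloss}
\e\,h_{b,\ell}(\Omega)(\log b)^2(\log2\ell)^{n-2}\le C.
\end{equation}
Moreover $\mathcal C_n(f,\e)\le C\e^{-1}|\log\e|^2$.
\end{corollary}

\begin{proof}
For \eqref{noloss}, take $N=\lfloor\ell^{1/(2n)}\rfloor$. Taking $N=1$ and using \eqref{thin} gives
$h_{2,1}(\Omega)\le Cq/\e$. So the pairs with $b\le2\ell<2(2^{n-1}q)^2$ contribute at most
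$C\e^{-1}q(\log q)^n$ to $\mathcal C_n(f,\e)$.
\end{proof}

\section{A hierarchy of centres}\label{sec_centres}

In this section and the next, $n\ge2$ and $f\in C^n(\R)$, and we assume that
\begin{equation}\label{hyp}
\mathcal K_n(f,\e;\Omega)=O(\e^{-1}|\log\e|^{-\gamma}),\qquad\e\to0,
\end{equation}
for some $\gamma\ge4$. The constants $C$ may now depend on $n,f,\Omega$ and $\gamma$.

Fix a small constant $c_0>0$. The smallness required will appear in \eqref{mark} and
\eqref{jump}. For integers $m\ge1$ and $d\ge0$, let $\mathcal R_{m,d}$ be the family of rings that
are active both for $(f,n,c_02^{-m-nd})$ and for $(f^{(n-2)},2,c_02^{-m-2d})$. Put
$$
Q=Q_{m,d}=2^{m+2d}(m+d)^{4-\gamma},\qquad\ell_k=2^{2^k},\qquad\mu_k=1+2^{k-d}.
$$
We suppress the dependence of $\mu_k$, $\prec_\ell$ and $h_{b,\ell}$ on $(m,d)$. Using the second
term of $\mathcal K_n$ when $k\le d$ and the first one when $k>d$, we obtain from \eqref{hyp}
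\begin{equation}\label{H}
h_{2,1}(\Omega)\le\frac{CQ}{(m+d)^4},\qquad
4^{k'}\mu_k^{n-2}\,h_{\ell_{k'},\ell_k}(\Omega)\le\frac{CQ}{(m+d)^4}\quad(0\le k'\le k).
\end{equation}
Call $k\ge1$ \emph{admissible} for $(m,d)$ if $h_{\ell_k,\ell_k}(\Omega)\ge1$. By \eqref{H}, an
admissible $k$ satisfies $k\le C(m+d)$ and $1\le CQ\mu_k^{2-n}$. For open intervals
$U\subset\Omega$, define
$$
F(U)=\sum_{m,d}\frac1{Q_{m,d}}
\Bigl(h_{2,1}(U)+\sum_{k\text{ admissible}}\mu_k^{n-2}h_{2,\ell_k}(U)\Bigr),
$$
with $F(\emptyset)=0$. This is an increasing function of $U$, and
$F(\Omega)\le C\sum(m+d)^{-3}<\infty$.

\subsection{Construction}
The \emph{balance point} of $G=(u,v)$ is
$$
c(G)=\sup\bigl\{t\in[u,v]:F((u,t))\le F((t,v))\bigr\}.
$$
If the closure of an interval $V$ lies in $G\setminus\{c(G)\}$, then there is a nonempty open
interval $T'\subset G$ with
\begin{equation}\label{balance}
T'\cap V=\emptyset,\qquad F(T')\ge F(V).
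\end{equation}
Indeed, cut $G$ at a point strictly between $V$ and $c(G)$, and take the part not containing $V$.

We define closed countable sets $\partial\Omega=Z_0\subset Z_1\subset\cdots$. To obtain $Z_{i+1}$,
we add points in each component $G$ of $\Omega\setminus Z_i$. If $i$ is even, we add $c(G)$. If
$i$ is odd, we add all points of $G$ whose distance to $\partial G$ is $2^{-k}|G|$ for some
$k\ge1$. A point $z\in Z_{i+1}\setminus Z_i$ is called a \emph{centre}, and its radius is
$\varrho(z)=\dist(z,Z_{i+1}\setminus\{z\})$. We have
$\frac12\dist(z,Z_i)\le\varrho(z)\le\dist(z,Z_i)$, and distinct centres satisfy
\begin{equation}\label{sep}
|z-z'|\ge\min\{\varrho(z),\varrho(z')\}.
\end{equation}

Let $X$ be the set of points of $\Omega$ that are not centres. It is dense. For $x\in X$, put
$\sigma_i=\dist(x,Z_i)$ and let $G_i$ be the component of $\Omega\setminus Z_i$ containing $x$.
The odd steps ensure that
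$$
\sigma_{i+2}\le\sigma_i/2,\qquad|G_{i+2}|\le\sigma_i.
$$
If $\sigma_{i+1}<\sigma_i/2$, then a point $z\in Z_{i+1}$ nearest to $x$ is a centre, and
\begin{equation}\label{nearest}
|x-z|=\sigma_{i+1},\qquad\varrho(z)\ge\sigma_i/4.
\end{equation}
Say that a centre $z$ is \emph{close} to $x$ if $|x-z|<\varrho(z)/2$. In that case, if
$z\in Z_{i+1}\setminus Z_i$, then $z$ is the unique point of $Z_{i+1}$ nearest to $x$, and
$\varrho(z)\le2\sigma_i$. Thus each $i$ provides at most one close centre, and it satisfies
\begin{equation}\label{close}
|x-z|=\sigma_{i+1},\qquad D(z,\varrho(z))\subset\Omega\cap D(x,3\sigma_i).
\end{equation}

\begin{lemma}\label{count}
Fix $(m,d)$ and $x\in X$. Let $(\ell,W)$ be either $(1,Q)$, or $(\ell_k,Q\mu_k^{2-n})$ with $k$
admissible.
\begin{itemize}
\item[(i)] At most $CW$ indices $i$ satisfy
$D(x,\sigma_{i+1}/2)\prec_\ell\Omega\cap D(x,30\sigma_i)$.
\item[(ii)] At most $CW$ close centres satisfy $D(x,|x-z|/2)\prec_\ell D(z,\varrho(z))$.
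\item[(iii)] If $h$ is any of the height functions, then at most $7h(\Omega)$ close centres
satisfy $h(D(x,|x-z|/2))<h(D(z,\varrho(z)))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\ge12$ be as in (i). The closure of $V=D(x,30\sigma_i)$ lies in $G_{i-10}$. One of the two
steps leading from $Z_{i-12}$ to $Z_{i-10}$ adds balance points. Hence some $T'\subset G_{i-12}$
satisfies \eqref{balance}. The interval $T=G_{i+5}$ lies in $D(x,\sigma_{i+1}/2)$, so $T'$ and $T$
are the teeth of a $(2,\ell)$-comb in $G_{i-12}$.

Every height function satisfies $h(G_{i-12})\ge\frac12(h(T')+h(T))$. For $h=h_{2,\ell}$ we may add
$\frac12$ to the right-hand side, since $h(G_{i-12})$ is at least the larger of $h(T'),h(T)$ and
exceeds the smaller. This height has coefficient $1/W$ in $F$. As $F(T')\ge F(T)$, we obtain
$$
F(G_{i-12})\ge F(G_{i+5})+\frac1{2W}.
$$
The sequence $F(G_i)$ decreases, so there are at most $12+34\,WF(\Omega)\le CW$ indices in (i).
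Part (ii) follows from (i) and \eqref{close}.

Finally, the integers $\eta_i=h(\Omega\cap D(x,3\sigma_i))$ decrease. By \eqref{close}, each centre
in (iii) gives an index $i$ with $\eta_{i+7}<\eta_i$. This proves (iii).
\end{proof}

\subsection{Chains around the centres}
Fix $(m,d)$ and an integer $t\ge2$. A \emph{system of chains} assigns to finitely many centres $z$
a finite sequence of radii $r_1,r_2,\dots$, depending on $z$, such that
\begin{equation}\label{chain}
r_{j+1}\le r_j/2,\qquad D(z,2r_1)\prec_1D(z,\varrho(z)),\qquad D(z,r_{j+t})\prec_1D(z,r_j).
\end{equation}
Let $j_z(x)$ be the number of intervals $D(z,r_j)$ that contain $x$. If $j_z(x)\ge1$, then $z$ is
close to $x$. Lemma \ref{count}(ii) shows that for $x\in X$ and admissible $k$,
\begin{equation}\label{through}
\#\{z:j_z(x)\ge1\}\le CQ,\qquad\#\{z:j_z(x)\ge t\ell_k+2\}\le CQ\mu_k^{2-n}.
\end{equation}
Put $\omega_{z,j}(x)=\min\{1,2^{j-j_z(x)}\}$ if $j\le j_z(x)+t$, and $\omega_{z,j}(x)=0$ otherwise.

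\begin{lemma}\label{classes}
The indices of each chain can be divided into classes $S_{z,k}$, $0\le k\le C(m+d)$, with the
following properties for each $k$.
\begin{itemize}
\item[(i)] We have $\log(1+\#S_{z,k})\le Ct2^k$.
\item[(ii)] For $j\in S_{z,k}$ and $x\in X$, we can write
$\one_{D(z,r_j)}(x)=u_{z,j}\cdot\alpha_z(x)$, with $\|u_{z,j}\|\le1$ and
$$
\sum_z\|\alpha_z(x)\|^2\le Ct^2(m+d)^2\,Q\mu_k^{2-n}.
$$
\item[(iii)] If $k\ge1$ and $x\in X$, then
$$
\sum_z\Bigl(\sum_{j\in S_{z,k}}\omega_{z,j}(x)\Bigr)^2\le Ct^2\,4^{-k}Q\mu_k^{2-n}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $z$, and let $k\ge1$, $0\le k'\le k$ and $h=h_{\ell_{k'},\ell_k}$. Let $P_{k',k}$ be the set of
values $j_z(x)$ at those $x\in X\cap D(z,r_1)$ for which
$$
h(D(x,|x-z|/2))=h(D(z,\varrho(z))).
$$
This set does not contain $\ell_{k'}$ elements $j_1<j_2<\cdots$ with gaps at least $4t\ell_k$.
Otherwise the corresponding intervals $D(x,|x-z|/2)$ would be the teeth of an
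$(\ell_{k'},\ell_k)$-comb in $D(z,\varrho(z))$, with $I_{i+1}=D(z,r_{j_i+2})$ and
$J_{i+1}=D(z,r_{j_{i+1}-1})$. That is impossible, since they have the same finite height as
$D(z,\varrho(z))$. Hence $P_{k',k}$ is covered by fewer than $\ell_{k'}$ blocks of $4t\ell_k$
consecutive integers, each starting at a point of $P_{k',k}$. Also, by Lemma \ref{count}(iii) and
\eqref{H}, each $x\in X$ satisfies
\begin{equation}\label{drop}
\#\{z:0\ne j_z(x)\notin P_{k',k}\}\le C4^{-k'}Q\mu_k^{2-n}.
\end{equation}

Put $P_k=\{0\}\cup\bigcup_{k'\le k}P_{k',k}$, so that $\#P_k\le Ct\ell_k^2$. The class of $j$ is
the least $k\ge0$ such that $\dist(j,P_{k+1})\le4t\ell_{k+1}^2$. This gives (i). Moreover,
\begin{equation}\label{far}
j\ge\dist(j,P_k)>4t\ell_k^2,\qquad j\in S_{z,k},\quad k\ge1.
\end{equation}
So a class $k\ge1$ occurs only in a chain of length greater than $4t\ell_k^2$. By
\eqref{longchain}, such a $k$ is admissible, and thus $k\le C(m+d)$.

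We prove (ii). Note that $\one_{D(z,r_j)}(x)=\one_{j\le j_z(x)}$. For $k=0$, we use (i), Lemma
\ref{stair} and \eqref{through}. Let $k\ge1$. Divide $X\cap D(z,r_1)$ into sets
$X_0,\dots,X_{k+1}$, where $x\in X_{k'}$ if $k'$ is the least index with $j_z(x)\in P_{k',k}$, and
$x\in X_{k+1}$ if there is none. By \eqref{far}, the blocks covering $P_{k',k}$ do not meet
$S_{z,k}$. So for $k'\le k$, the matrix $(\one_{j\le j_z(x)})$, with $j\in S_{z,k}$ and
$x\in X_{k'}$, has fewer than $\ell_{k'}$ distinct columns. For $k'=k+1$ it has at most
$1+\#S_{z,k}$.

Apply Lemma \ref{stair} to each of these $k+2$ matrices and take an orthogonal sum. After
normalizing, we get $\|u_{z,j}\|\le1$ and
$$
\|\alpha_z(x)\|^2\le C(k+2)t^24^{k'},\qquad x\in X_{k'}.
$$
Fix $x$. If $k'\ge1$, then by \eqref{drop} applied to $k'-1$ there are at most
$C4^{-k'}Q\mu_k^{2-n}$ centres for which $x\in X_{k'}$. For $k'=0$, the centres with
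$\alpha_z(x)\ne0$ satisfy $j_z(x)>4t\ell_k^2$ by \eqref{far}, so \eqref{through} gives the same
bound. Summing over $k'$ proves (ii).

The inner sum in (iii) is at most $t+2$. So \eqref{drop} with $k'=k$ takes care of the centres with
$j_z(x)\notin P_k$. If $j_z(x)\in P_k$, then by \eqref{far} only indices $j<j_z(x)-4t\ell_k^2$
contribute. The inner sum is then at most $2^{-k}$, and \eqref{through} bounds the number of centres
for which it is not zero.
\end{proof}

\section{The upper estimate}\label{sec_upper}

Fix $\theta\in C_c^\infty(-1,1)$ with $\int\theta=1$ and with vanishing moments of orders
$1,\dots,n$. Put $\theta_j(x)=2^j\theta(2^jx)$.

\begin{proposition}\label{upper}
There is $\gamma=\gamma(n)$ with the following property. If \eqref{hyp} holds and $\Omega'$ is an
open interval whose closure lies in $\Omega$, then
$$
\bigl\|(f*\theta_{j_1}-f*\theta_{j_0})^{[n]}\bigr\|_{\Omega'}\longrightarrow0
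\qquad\text{as }j_1>j_0\to\infty.
$$
\end{proposition}

The proof occupies this section. It suffices to estimate the norm on $X\cap\Omega'$, and we write
$\|\cdot\|$ for it. Constants may depend on $\Omega'$, but not on $j_0,j_1$.

\subsection{Local pieces}
Let $J$ run over the dyadic intervals with $2^{-j_1}<|J|\le2^{-j_0}$ and
$4J\cap\Omega'\ne\emptyset$. We take $j_0$ so large that $4J\subset\Omega$. At each scale, use a
smooth partition of unity $(\zeta_J)$ obtained from one function by translation and dilation, with
$\zeta_J$ supported in $2J$. For $|J|=2^{-j}$, put
$$
f_J=\zeta_J\cdot\bigl(f*(\theta_{j+1}-\theta_j)\bigr),\qquad
\beta_J=|J|^{-n}\inf_{\deg P\le n}\ \sup_{4J}|f-P|.
$$
Then $f*\theta_{j_1}-f*\theta_{j_0}=\sum_Jf_J$ on $\Omega'$, and
$\|f_J^{(k)}\|_\infty\le C_k\beta_J|J|^{n-k}$ for all $k$. Let
$$
\mathcal F_m=\{J:2^{-m-1}<\beta_J\le2^{-m}\}.
$$
Since $f^{(n)}$ is uniformly continuous on $\Omega$, only levels $m\ge m_0$ occur, where
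$m_0\to\infty$ as $j_0\to\infty$.

Let $J^{(d)}$ be the dyadic ancestor of $J$ of length $2^d|J|$. If $c_0$ is small, then
\begin{equation}\label{mark}
J\in\mathcal F_m,\quad I=J^{(d)},\quad x\in22I\quad\Longrightarrow\quad
\bigl(D(x,30|I|),D(x,15|I|)\bigr)\in\mathcal R_{m,d},
\end{equation}
provided that the outer interval lies in $\Omega$. Indeed, the inner interval contains $4J$. So
\eqref{active} for $(f,n,\e)$ would give $\beta_J\le C2^{nd}\e$. Likewise \eqref{active} for
$(f^{(n-2)},2,\e)$, integrated $n-2$ times on $4J$, would give $\beta_J\le C4^d\e$.

\subsection{Separation of variables}
For a dyadic interval $I$, let $\chi_I$ be a standard smooth cutoff, equal to $1$ on $8I$ and
supported in $9I$. Put $\chi_{J,0}=\chi_{J^{(1)}}$, and
$\chi_{J,d}=\chi_{J^{(d+1)}}-\chi_{J^{(d)}}$ for $d\ge1$. These functions add up to $1$. The
function $\chi_{J,d}$ is supported in $19J^{(d)}$, and it vanishes on $8J^{(d)}$ when $d\ge1$.

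Let $\mathbf d=(d_0,\dots,d_n)$ and $|\mathbf d|=\sum d_i$. The function
$f_J^{[n]}(\mathbf x)\prod_i\chi_{J,d_i}(x_i)$ is zero unless some $d_i=0$. If exactly $p\geq 1$ of
the $d_i$ vanish, then on its support
$$
f_J^{[n]}(\mathbf x)=\Bigl(f_J\prod_{d_i\ge1}(\,\cdot-x_i)^{-1}\Bigr)^{[p-1]}\bigl((x_i)_{d_i=0}\bigr).
$$
Hence, in the rescaled variables $x_i/|J^{(d_i)}|$, its derivatives of any given order are
$O(\beta_J2^{-|\mathbf d|})$. Expand it in a Fourier series on the box $\prod_i20J^{(d_i)}$, and
multiply by slightly larger cutoffs in each variable. We obtain
\begin{equation}\label{expand}
f_J^{[n]}(\mathbf x)=\sum_{\min d_i=0}\ \sum_{\mathbf v\in\mathbb Z^{n+1}}
\lambda_{J,\mathbf d,\mathbf v}\prod_{i=0}^n\varphi_{i,J^{(d_i)}}(x_i),\qquad
|\lambda_{J,\mathbf d,\mathbf v}|\le\frac{C\beta_J2^{-|\mathbf d|}}{\prod_i(1+|v_i|)^2}.
\end{equation}
Here $\varphi_{i,I}$ depends only on $I$, $d_i$ and $v_i$. It is supported in $20I$, and it
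vanishes on $7I$ if $d_i\ge1$. We have divided it by $C(1+|v_i|)$, so that
$$
|\varphi_{i,I}|\le1,\qquad|\varphi_{i,I}'|\le1/|I|.
$$
On the support of $\varphi_{i,J^{(d_i)}}$, the distance to the midpoint of $J$ is at most
$11\cdot2^{d_i}|J|$, and it is at least $3\cdot2^{d_i}|J|$ when $d_i\ge1$. Consequently
\begin{equation}\label{same}
\varphi_{i,J^{(d_i)}}(z)\,\varphi_{i',J^{(d_{i'})}}(z)\ne0\quad\Longrightarrow\quad|d_i-d_{i'}|\le1.
\end{equation}

Until further notice we fix $m$, $\mathbf d$ and $\mathbf v$, and study
\begin{equation}\label{model}
M=2^{-m-|\mathbf d|}\sum_{J\in\mathcal F_m}\lambda_J\prod_{i=0}^n\varphi_{i,J^{(d_i)}}(x_i),
\qquad|\lambda_J|\le1.
\end{equation}
Put $d=\max\{d_0,d_n,1\}$ and $s=m+d$. We write $a\lesssim a'$ if $a\le Cs^\kappa a'$, with an
exponent $\kappa$ that depends only on $n$ and, in particular, not on $\gamma$.

\subsection{Frozen and residual parts}
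Call a centre $z$ \emph{eligible} for $J$ if $\varrho(z)\ge100\cdot2^d|J|$. By \eqref{sep}, at most
one eligible centre lies within distance $40\cdot2^d|J|$ of $J$. For an end index $e\in\{0,n\}$ and
$I=J^{(d_e)}$, write
\begin{equation}\label{split}
\varphi_{e,I}=\sum_{z\text{ eligible}}\varphi_{e,I}(z)\one_{D(z,|J|)}+\psi_{e,I}.
\end{equation}
The sum has at most one nonzero term. We call it the \emph{frozen} part, and we call $\psi_{e,I}$
the \emph{residual} part. Both depend on $J$ only through $I$, and both vanish outside $22I$.

\begin{lemma}\label{residual}
For $x\in X\cap\Omega'$ we have $\sum_I|\psi_{e,I}(x)|\lesssim Q_{m,d_e}$, where $I$ runs over the
set $\{J^{(d_e)}:J\in\mathcal F_m\}$.
\end{lemma}

\begin{proof}
Boundedly many $I$ of each length contribute, and $|\psi_{e,I}|\le2$. If $|I|>|\Omega|$, then
$d_e\geq 1$ and $\Omega\subset7I$, so $\psi_{e,I}=0$ on $\Omega$. Since
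$\sigma_0\ge\dist(\Omega',\partial\Omega)$, the intervals with $30|I|>\sigma_0$ contribute at most $C$.

Group the other intervals according to the index $i$ for which $\sigma_{i+1}<|I|\le\sigma_i$. By
\eqref{mark} and Lemma \ref{count}(i), at most $CQ_{m,d_e}$ groups contribute. We claim that each
contributes at most $Cd$. Apart from $Cd$ scales, we may assume that
$$
2^d\sigma_{i+1}<|I|<2^{-d}\sigma_i/400.
$$
Then the centre $z$ in \eqref{nearest} is eligible and $x\in D(z,|J|)$. Therefore
$$
|\psi_{e,I}(x)|=|\varphi_{e,I}(x)-\varphi_{e,I}(z)|\le\sigma_{i+1}/|I|,
$$
and these bounds form a geometric series.
\end{proof}

Insert \eqref{split} into \eqref{model} for both ends. In a term where some end is frozen, a unique
centre $z$ is determined. In such a term we also split every middle factor with respect to this
centre:
\begin{equation}\label{split2}
\varphi_{i,I}=\varphi_{i,I}(z)\one_{D(z,|J|)}+\psi_{i,I},\qquad I=J^{(d_i)}.
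\end{equation}
For the two ends, \eqref{split2} agrees with \eqref{split}. Let $M^\flat$ be the sum of the terms
in which all $n+1$ factors are frozen.

\begin{lemma}\label{modelbound}
We have
$$
\|M-M^\flat\|\lesssim s^{2-\gamma/2}\,\Pi,\qquad\text{where }\ \Pi=\prod_{0<i<n}2^{-(d_i-d)_+}.
$$
\end{lemma}

\begin{proof}
Put $\overline Q=(Q_{m,d_0}Q_{m,d_n})^{1/2}$, so that $2^{-m-d_0-d_n}\overline Q\le Cs^{2-\gamma/2}$.
We omit the factor $2^{-m-d_0-d_n}$ from \eqref{model}, keep the weights $2^{-d_i}$ of the middle
variables, and show that the result has norm $\lesssim\overline Q\,\Pi$.

\emph{Both ends are residual.} Take the row $(\psi_{0,I}(x_0))_I$ and the column
$(\psi_{n,I}(x_n))_I$. By Lemma \ref{residual}, the product of their norms is
$\lesssim\overline Q$. Multiply the row by the matrix whose $(I,J)$ entry is $1$ if $I=J^{(d_0)}$
and $x_1\in20J^{(d_1)}$, and $0$ otherwise. This matrix has at most one nonzero entry in each
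column and at most $C2^{\min\{d,d_1\}}$ in each row. So its norm is at most
$C2^{\min\{d,d_1\}/2}$. Treat the column in the same way, using $x_{n-1}$. Between these two
matrices, place the diagonal contractions with entries $\lambda_J$ and
$\varphi_{i,J^{(d_i)}}(x_i)$, $0<i<n$. This is a factorization as in Theorem \ref{ER}. Together
with the weights, it gives the required bound.

\emph{Some end $e$ is frozen.} Fix the set of frozen indices, which is not all of $\{0,\dots,n\}$.
Let $\mathcal T_z$ be the set of those $J\in\mathcal F_m$ for which $z$ is eligible and
$\varphi_{i,J^{(d_i)}}(z)\ne0$ for every frozen $i$. We absorb these values into $\lambda_J$. Let
$r_1>r_2>\cdots$ be the lengths that occur in $\mathcal T_z$. By \eqref{mark}, they form a system
of chains for $(m,d_e)$ with $t=d+6$. Write $Q=Q_{m,d_e}$ and $\mu_k=1+2^{k-d_e}$. As there are at
most $Cs$ classes, we may fix $k$ and keep only those $J\in\mathcal T_z$ with $|J|=r_j$,
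$j\in S_{z,k}$. We shall apply Lemma \ref{assemble}.

Let $i$ be residual. For fixed $z$, summing over $I\in\{J^{(d_i)}:J\in\mathcal T_z\}$, we have
\begin{equation}\label{overlap}
\sum_I|\psi_{i,I}(x)|\le Cd.
\end{equation}
Indeed, boundedly many $I$ of each length contribute. If $d_i\le d+1$, then $\psi_{i,I}$ is
supported in $D(z,C2^d|J|)$, and $|\psi_{i,I}(x)|\le2\min\{1,|x-z|/|J|\}$. If $d_i\ge d+2$, then
$\psi_{i,I}=\varphi_{i,I}$, and $|x-z|$ is comparable with $|I|$ on its support.

If some residual index has $d_i=0$, take it as $r$. Otherwise some frozen index has $d_i=0$. Then
$z\in20J$ for all $J\in\mathcal T_z$, so $\mathcal T_z$ contains boundedly many intervals of each
length, and we take any residual index as $r$. In both cases the map $J\mapsto J^{(d_r)}$ has
bounded fibres on $\mathcal T_z$. For the other residual indices, take
$\alpha_{i,z}(x)=(\psi_{i,I}(x))_I$ and let $u_{i,J}$ be the basis vector indexed by $J^{(d_i)}$.
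Thus
\begin{equation}\label{Nres}
N_{i,z}(x)\le C\sum_I|\psi_{i,I}(x)|\lesssim1\qquad\text{for every residual }i.
\end{equation}

For a frozen middle index, Lemmas \ref{stair} and \ref{classes}(i) give $N_{i,z}\le Ct2^k$. By
\eqref{same} we have $|d_i-d_e|\le1$, so $2^{-d_i}N_{i,z}\lesssim\mu_k$. Hence, if $p$ middle
indices are frozen, the middle variables and their weights contribute $\lesssim\mu_k^p\,\Pi$. By
Lemma \ref{classes}(ii), a frozen end contributes $\lesssim(Q\mu_k^{2-n})^{1/2}$.

If both ends are frozen, then $p\le n-2$ and $|d_0-d_n|\le1$. The total is
$\lesssim Q\,\Pi\le C\overline Q\,\Pi$.

Suppose that the other end $e'$ is residual, and that $k\le d_e$. Then $\mu_k\le2$. An interval
$J^{(d_{e'})}$ determines $z$, by the uniqueness of the nearby eligible centre. So \eqref{Nres} and
Lemma \ref{residual} give $\sum_zN_{e',z}(x)^2\lesssim Q_{m,d_{e'}}$. Again the total is
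$\lesssim\overline Q\,\Pi$.

Finally, let $e'$ be residual and $k>d_e$. If $|J|=r_j$ and $I=J^{(d_{e'})}$, then $\psi_{e',I}$
vanishes for $|x-z|>22\cdot2^dr_j$, and it is bounded by $2\min\{1,|x-z|/r_j\}$. Thus
$|\psi_{e',I}|\le2\omega_{z,j}$. By Lemma \ref{classes}(iii), this end contributes
$\lesssim2^{-k}(Q\mu_k^{2-n})^{1/2}$. Since $p\le n-1$, the total is
$$
\lesssim2^{-k}\mu_kQ\,\Pi\le2^{1-d_e}Q\,\Pi.
$$
This suffices, because $4^{-d_e}Q_{m,d_e}\le Q_{m,0}\le CQ_{m,d_{e'}}$.
\end{proof}

Now let $m,\mathbf d,\mathbf v$ vary. The sum over $\mathbf v$ converges by \eqref{expand}, and the
sum of $\Pi$ over $d_1,\dots,d_{n-1}$ is $(d+2)^{n-1}$. So all the terms that are not entirely
frozen have total norm at most
\begin{equation}\label{tail}
C\sum_{m\ge m_0}\ \sum_{d_0,d_n\ge0}(m+d)^{\kappa-\gamma/2},
\end{equation}
where $\kappa$ depends only on $n$. If $\gamma>2\kappa+6$, this tends to $0$ as $m_0\to\infty$.

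\subsection{The entirely frozen terms}
By \eqref{same}, these terms vanish unless all $d_i\le1$, and then $d=1$. Eligibility therefore
means $\varrho(z)\ge200|J|$ in all of them. Summing over $\mathbf d$ and $\mathbf v$, we recover
\eqref{expand} at the point $(z,\dots,z)$. Writing $\one_U^\otimes(\mathbf x)=\prod_i\one_U(x_i)$,
we see that the entirely frozen terms add up to
$$
\frac1{n!}\sum_z\ \sum_{200|J|\le\varrho(z)}f_J^{(n)}(z)\one^\otimes_{D(z,|J|)}
=\frac1{n!}\sum_z\ \sum_{j(z)\le j<j_1}(a_{z,j}-a_{z,j-1})\one^\otimes_{D(z,2^{-j})}
$$
on $(\Omega')^{n+1}$. Here $j(z)$ is the least $j\ge j_0$ with $200\cdot2^{-j}\le\varrho(z)$, and
$$
a_{z,j}=A_{j+1}(z)-A_{j(z)}(z),\qquad A_j=f^{(n)}*\theta_j.
$$
The sum is finite by \eqref{sep}. Decreasing $m_0$ if necessary, we may assume that
$|a_{z,j}|\le2^{-m_0}$, still with $m_0\to\infty$.

If $c_0$ is small, then every ring $(D(z,R),D(z,r))$ with $r/4\le2^{-j'}\le2^{-j}\le R$ satisfies
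\begin{equation}\label{jump}
|A_j(z)-A_{j'}(z)|>2^{-m-1}\quad\Longrightarrow\quad(D(z,R),D(z,r))\in\mathcal R_{m,0}.
\end{equation}
Indeed, $A_j=f*\theta_j^{(n)}=f^{(n-2)}*\theta_j''$. So \eqref{active}, for either $(f,n,\e)$ or
$(f^{(n-2)},2,\e)$, would place both values within $C\e$ of the constant $P^{(p)}$.

For $m\ge m_0$, define $a^m_{z,j}$ recursively, starting from $a^m_{z,j(z)-1}=0$. Put
$a^m_{z,j}=a^m_{z,j-1}$ if this number is within $2^{-m}$ of $a_{z,j}$. Otherwise put
$a^m_{z,j}=a_{z,j}$, and call $j$ a reset of level $m$. Then $a^{m_0}=0$, so
$a=\sum_{m\ge m_0}(a^{m+1}-a^m)$, and $|a^{m+1}-a^m|\le2^{1-m}$.

Fix $m$. Let $r_1>r_2>\cdots$ be the numbers $2^{-j}$, where $j$ is a reset of level $m$ or $m+1$
at $z$. Among any three of them, two belong to the same level. Hence, by \eqref{jump}, they form a
system of chains for $(m,0)$ with $t=2$. Put $U_l=D(z,r_l)$ and
$\psi_l=\one_{U_l\setminus U_{l+1}}$, where $U_{l+1}=\emptyset$ for the last index. By summation by
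parts, the contribution of $a^{m+1}-a^m$ has the form
$$
2^{1-m}\sum_z\sum_l\lambda_{z,l}
\Bigl(\prod_i\one_{U_l}(x_i)-\prod_i(\one_{U_l}-\psi_l)(x_i)\Bigr),\qquad|\lambda_{z,l}|\le1.
$$
After expanding, each product has at least one factor $\psi_l$. We have $\sum_l\psi_l\le1$ and
$\psi_l\le\omega_{z,l}$.

Restrict $l$ to a class $S_{z,k}$ and apply Lemma \ref{assemble}, with $r$ the position of a factor
$\psi_l$. Now $Q=Q_{m,0}$ and $\mu_k=1+2^k$. A middle factor $\one_{U_l}$ contributes $C\mu_k$, and
a middle factor $\psi_l$ contributes $1$. An end factor $\one_{U_l}$ contributes
$Cm(Q\mu_k^{2-n})^{1/2}$. An end factor $\psi_l$ contributes $C\mu_k^{-1}(Q\mu_k^{2-n})^{1/2}$, by
Lemma \ref{classes}(iii) if $k\ge1$ and by \eqref{through} if $k=0$. In every case the product is
at most $Cm^2Q$. Summing over $k$ and $m$, we find that the entirely frozen terms have norm at most
$$
C\sum_{m\ge m_0}m^{7-\gamma}.
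$$
Together with \eqref{tail}, this proves Proposition \ref{upper}.\qed

\section{Answering the problem}\label{sec_answer}

\begin{theorem}\label{main}
For every $n\ge2$ there is $\gamma>0$ such that the following holds for all $f\in C^n(\R)$.
\begin{itemize}
\item[(i)] If $f$ is $n$ times operator differentiable, then for every bounded open interval $\Omega$,
$$
\mathcal K_n(f,\e;\Omega)=O\bigl(\e^{-1}|\log\e|^2\bigr),\qquad\e\to0.
$$
\item[(ii)] If for every bounded open interval $\Omega$,
$$
\mathcal K_n(f,\e;\Omega)=O\bigl(\e^{-1}|\log\e|^{-\gamma}\bigr),\qquad\e\to0,
$$
then $A\mapsto f(A)$ is $n$ times continuously Fr\'echet differentiable in the operator norm.
\end{itemize}
\end{theorem}

\begin{proof}
(i). By Lemmas \ref{link}(i) and \ref{dd}(i), both $\|f^{[n]}\|_\Omega$ and
$\|(f^{(n-2)})^{[2]}\|_\Omega$ are finite. Multiplying $f$ by a constant only rescales $\e$, so we
may assume that they are less than $1$. Apply Corollary \ref{cor_lower} to $f$ at order $n$ and to
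$f^{(n-2)}$ at order $2$.

(ii). Combine Proposition \ref{upper} with Lemma \ref{link}(ii), taking $u_j=f*\theta_j$.
\end{proof}

Let $\mathcal L_\alpha$ be the class of functions whose modulus of continuity on each bounded
interval is $O((\log\log\frac1t)^{-\alpha})$ as $t\to0$.

\begin{corollary}\label{cor_mon}
Let $n\ge2$ and $f\in C^n(\R)$.
\begin{itemize}
\item[(i)] Suppose that $f^{(n)}$ is monotone or, more generally, has locally bounded
$p$-variation for some $p<\infty$. If $f^{(n)}\in\mathcal L_\alpha$ for some $\alpha>n$, then $f$
is $n$ times operator differentiable.
\item[(ii)] If $f^{(n)}$ is monotone and $f$ is $n$ times operator differentiable, then
$f^{(n)}\in\mathcal L_n$.
\end{itemize}
\end{corollary}

\begin{proof}
(i). Let $(I,J)$ be active for $(f,n,\e)$ or for $(f^{(n-2)},2,\e)$. By Taylor's formula at the
midpoint of $J$, the oscillation of $f^{(n)}$ on $I$ exceeds $\e$. So $|I|\ge2^{-L}$, where
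$\log L\le C\e^{-1/\alpha}$. Hence a $(b,\ell)$-comb exists only if $(b-1)\ell\le L+C$.

Next, there are $N\le C\e^{-p}$ points that cut $\Omega$ into intervals on which the oscillation is
at most $\e$, and $I$ must contain one of them. A tree of $h$ generations has $b^{h-1}$ disjoint
combs in its last generation, so $b^{h-1}\le N$. Therefore
$$
\mathcal K_n(f,\e;\Omega)\le C(\log N+\log L)(\log L)^{n-1}\le C\e^{-n/\alpha},
$$
and Theorem \ref{main}(ii) applies.

(ii). We may assume that $f^{(n)}$ increases and that $\|f^{[n]}\|_\Omega<1$. Let
$D(z,1)\subset\Omega$, let $t$ be small, and suppose that $\eta=f^{(n)}(z+t)-f^{(n)}(z-t)>0$. For
$t\le r\le\frac14$, let $\chi\ge0$ be a standard cutoff, equal to $1$ on $D(z,r)$ and supported in
$D(z,2r)$. For any polynomial $P$ of degree at most $n$,
$$
\eta\le\int\chi\,df^{(n)}=\Bigl|\int\chi^{(n+1)}(f-P)\Bigr|\le Cr^{-n}\sup_{D(z,2r)}|f-P|.
$$
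So all the rings $(D(z,4r),D(z,2r))$ are active for $(f,n,\e)$, with $\e=c\eta<\frac12$. By
\eqref{longchain}, $h_{b,b}(\Omega)\ge1$ for some $b\ge c(\log\frac1t)^{1/2}$. If
$b\ge(2^{n-1}q)^2$, then \eqref{noloss} gives $\e\le C(\log b)^{-n}$. Otherwise
$\e\le C\exp(-c\sqrt b)$, which implies the same bound.
\end{proof}

\begin{corollary}\label{cor_prim}
For every $n\ge2$ there is a function $f\in C^n(\R)$ which is not $n$ times operator
differentiable, although $f^{(n-k)}$ is $k$ times operator differentiable for each $1\le k<n$.
\end{corollary}

\begin{proof}
Let $n-1<\alpha<n$, $t_j=\exp(-\exp2^j)$ and $u_j(x)=(x^2+t_j^2)^{1/2}$. Choose $f$ such that
$$
f^{(n-1)}=\sum_{j\ge1}2^{-\alpha j}u_j.
$$
Then $f^{(n)}=\sum2^{-\alpha j}u_j'$ is continuous and increasing. We have $|u_j'|\le1$ and
$|u_j''|\le1/t_j$. Separating the indices with $t_j\ge\sqrt t$ from the others, we find that
$f^{(n)}\in\mathcal L_\alpha$. Also $f^{(n)}(t_j)-f^{(n)}(0)\ge2^{-\alpha j-1}$, so
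$f^{(n)}\notin\mathcal L_n$. Corollary \ref{cor_mon} now gives every assertion except the case $k=1$.

For that case, put $w(y)=(1+e^{-y})^{-1}$ and note that
$$
u_j^{[1]}(x,y)=u_j'(x)\,w\bigl(\log u_j(x)-\log u_j(y)\bigr)+u_j'(y)\,w\bigl(\log u_j(y)-\log u_j(x)\bigr).
$$
On $\Omega^2$, the arguments of $w$ lie in $[-T,T]$ with $T=C\exp2^j$. Multiply $w$ by a smooth
cutoff at scale $T$ that equals $1$ on this interval. The Fourier transform of the product is
$O(\min\{T,|\xi|^{-1},|\xi|^{-2}\})$, so its $L^1$-norm is $O(\log T)$. Hence
$\|u_j^{[1]}\|_\Omega\le C2^j$. Since $\alpha>1$, Lemma \ref{link}(ii) applies to the partial sums
of the series for $f^{(n-1)}$.
\end{proof}

\begin{remark}\label{rem}
Take $n=2$ in Corollary \ref{cor_prim}. The identity
$$
f^{[2]}(x,y,z)=\int_0^1t\,(f')^{[1]}\bigl(y+t(x-y),\,y+t(z-y)\bigr)\,dt
$$
shows that the slices $f^{[2]}(\cdot,y,\cdot)$, $y\in\Omega$, are uniformly bounded linear Schur
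multipliers on $\Omega$. By the norm formula of \cite[Section 2]{CLPST}, $f^{[2]}$ is then a bounded
multiplier $\mathcal S^2\times\mathcal S^2\to\mathcal S^1$ on every $\Omega$. Yet the proof of
Corollary \ref{cor_mon}(ii) shows that $\|f^{[2]}\|_{(-2,2)}=\infty$. So the trace class estimate
studied in \cite{CLPST} does not imply the operator norm estimate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP1} A.~B. Aleksandrov and V.~V. Peller, \emph{Estimates of operator moduli of
continuity}, J. Funct. Anal. \textbf{261} (2011), 2741--2796.

\bibitem{AP2} A.~B. Aleksandrov and V.~V. Peller, \emph{Operator Lipschitz functions}, Russian
Math. Surveys \textbf{71} (2016), 605--702.

\bibitem{ABF} J. Arazy, T.~J. Barton and Y. Friedman, \emph{Operator differentiable functions},
Integral Equations Operator Theory \textbf{13} (1990), 461--487.

\bibitem{ACDS} N.~A. Azamov, A.~L. Carey, P.~G. Dodds and F.~A. Sukochev, \emph{Operator integrals,
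spectral shift, and spectral flow}, Canad. J. Math. \textbf{61} (2009), 241--263.

\bibitem{Bed} W. Bednorz, \emph{The complete characterization of a.s. convergence of orthogonal
series}, Ann. Probab. \textbf{41} (2013), 1055--1071.

\bibitem{CR} M. Caspers and J. Reimann, \emph{On the best constants of Schur multipliers of second
order divided difference functions}, arXiv:2405.00464.

\bibitem{CCGP} A. Chattopadhyay, C. Coine, S. Giri and C. Pradhan, \emph{Noncommutative
$L_p$-differentiability and trace formulae}, arXiv:2602.10694.

\bibitem{CLPST} C. Coine, C. Le Merdy, D. Potapov, F. Sukochev and A. Tomskova, \emph{Resolution of
Peller's problem concerning Koplienko--Neidhardt trace formulae}, Proc. Lond. Math. Soc.
\textbf{113} (2016), 113--139.

\bibitem{DK} Yu.~L. Daletskii and S.~G. Krein, \emph{Integration and differentiation of functions of
Hermitian operators and applications to the theory of perturbations} (Russian), Trudy Sem.
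Funktsion. Anal., Voronezh. Gos. Univ. \textbf{1} (1956), 81--105.

\bibitem{ER} E.~G. Effros and Z.-J. Ruan, \emph{Multivariable multipliers for groups and their
operator algebras}, Proc. Sympos. Pure Math. \textbf{51}, Part 1 (1990), 197--218.

\bibitem{Hiai} F. Hiai, \emph{Matrix analysis: matrix monotone functions, matrix means, and
majorization}, Interdiscip. Inform. Sci. \textbf{16} (2010), 139--248.

\bibitem{JTT} K. Juschenko, I.~G. Todorov and L. Turowska, \emph{Multidimensional operator
multipliers}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4683--4720.

\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces
and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{LM} C. Le Merdy and E. McDonald, \emph{Necessary and sufficient conditions for $n$-times
Fr\'echet differentiability on $\mathcal S^p$, $1<p<\infty$}, Proc. Amer. Math. Soc. \textbf{149} (2021).

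\bibitem{LS} C. Le Merdy and A. Skripka, \emph{Higher order differentiability of operator functions
in Schatten norms}, J. Inst. Math. Jussieu \textbf{19} (2020), 1993--2016.

\bibitem{Lit} N. Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new
linear-threshold algorithm}, Machine Learning \textbf{2} (1988), 285--318.

\bibitem{Pas} A. Paszkiewicz, \emph{A complete characterization of coefficients of a.e. convergent
orthogonal series and majorizing measures}, Invent. Math. \textbf{180} (2010), 55--110.

\bibitem{Pe1} V.~V. Peller, \emph{Hankel operators in the perturbation theory of unitary and
self-adjoint operators}, Funct. Anal. Appl. \textbf{19} (1985), 111--123.

\bibitem{Pe2} V.~V. Peller, \emph{Multiple operator integrals and higher operator derivatives},
J. Funct. Anal. \textbf{233} (2006), 515--544.

\bibitem{PSS} D. Potapov, A. Skripka and F. Sukochev, \emph{Spectral shift function of higher order},
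Invent. Math. \textbf{193} (2013), 501--538.

\bibitem{St} V.~V. Sten'kin, \emph{Multiple operator integrals} (Russian), Izv. Vyssh. Uchebn. Zaved.
Mat. (1977), no.~4, 102--115.

\bibitem{Tal} M. Talagrand, \emph{The generic chaining}, Springer, Berlin, 2005.

\bibitem{Wid} H. Widom, \emph{When are differentiable functions differentiable?}, in: Linear and
complex analysis problem book, Lecture Notes in Math. \textbf{1043}, Springer, 1984, 184--188.

\end{thebibliography}

\end{document}
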